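# Necessary and sufficient LMI stability conditions for a multidimensional wave equation coupled with an ordinary differential system

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper deals with a linear ODE in feedback with a wave equation on a bounded domain of any dimension, with interior and boundary damping. We introduce Lyapunov functionals that combine polynomial projections of the state with weighted energies of its derivatives. They lead to a hierarchy of linear matrix inequalities. When the boundary is analytic, the hierarchy is exact: the decay rate exceeds a given number if and only if the inequalities are feasible at some order. The domain need not be convex or star-shaped, and neither subsystem has to be stable. Two examples complete the study. Under the geometric control condition, the damped wave equation has a strict Lyapunov functional made of local terms only. On a disc, no fixed number of derivatives suffices for all dampings.

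## I. Introduction

This paper asks whether linear matrix inequalities (LMIs) can certify every exponentially stable interconnection of a wave equation and an ordinary differential equation (ODE). For a string, Barreau, Seuret, Gouaisbaut and Baudouin [1] obtained a hierarchy of sufficient conditions. They project the Riemann coordinates on Legendre polynomials and use Bessel's inequality, as was done for delay systems in [2]. The necessity of such conditions was raised as a question in [3], for the heat equation, and was proved for delay systems in [4]. In several space dimensions, the published tests known to us, such as [5], [6], are only sufficient.

The difficulty in several dimensions is geometric. High frequencies follow the rays of geometric optics, and their decay depends on the damping met along these rays [7]–[9]. Finitely many projections cannot detect this, and first-order multipliers do not reach the sharp geometric condition [10]. Even without an ODE, Coron [11] recently asked whether the stabilization theorem of Bardos, Lebeau and Rauch [7] can be recovered from an explicit strict Lyapunov function.

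We add a second index to the hierarchy, namely the number of derivatives in the functional. The main result, Theorem 2, is that the resulting LMIs are necessary and sufficient for any prescribed decay rate, on any domain with analytic boundary. Theorem 3 recovers the theorem of [7] for interior damping from a purely local functional. Theorem 4 shows that the new index cannot be bounded.

Several ideas are borrowed. Morawetz, Ralston and Strauss [12] turned escape functions into higher-order multipliers to prove local energy decay outside obstacles. Pointwise matrix inequalities with slack terms from integration by parts appear in [13]. Our duality argument is of the type used by Sullivan [14]. The main new step writes an escape function approximately as a sum of squares whose energies dissipate *pointwise* at the boundary, including at grazing incidence. This turns a condition on rays into matrix inequalities.

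Section II states the problem. Section III gives the LMIs and proves their sufficiency, and Section IV proves their necessity. Section V treats the two examples. Three technical proofs are in the appendix.

**Notations:** $\Omega\subset\mathbb R^d$ is a bounded connected open set with $C^\infty$ boundary $\Gamma$. The outer normal $\nu$ is extended smoothly to $\mathbb R^d$, with $|\nu|\le1$ everywhere and $|\nu|=1$ near $\Gamma$. The norms of $L^2(\Omega)$ and $L^2(\Gamma)$ are $\|\cdot\|$ and $\|\cdot\|_\Gamma$. The unit sphere is $\mathbb S$, and $\mathcal P_k$ is the space of restrictions to $\mathbb S$ of real polynomials of degree at most $k$. We write $\mathrm{He}(A)=A+A^\top$, and use $\succ0$ for positive definite matrices and quadratic forms.

*Finsler's lemma* refers to the following fact. Let $F$ and $H\succeq0$ be quadratic forms depending continuously on a parameter in a compact set. If $F\succ0$ on $\ker H$, then $F+CH\succ0$ for all large $C$.

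## II. Problem Statement

Write $\Gamma=\Gamma_0\sqcup\Gamma_1$, where each part is a union of components of $\Gamma$ and may be empty. The system is

$$
\begin{aligned}
\dot X&=AX+\mathcal Bu, &&&&\text{(1a)}\\
u_{tt}&=\Delta u-bu_t-b_0u+K_0X&&\text{in }\Omega,&&\text{(1b)}\\
u&=KX&&\text{on }\Gamma_0,&&\text{(1c)}\\
\partial_\nu u+au_t&=KX&&\text{on }\Gamma_1,&&\text{(1d)}
\end{aligned}
$$

with $X\in\mathbb R^n$ and $\mathcal Bu=\int_\Omega B_0u+\int_{\Gamma_1}B_1u$. The coefficients $a,b,b_0,B_0,B_1,K,K_0$ are real and smooth on $\bar\Omega$, and $a>0$. No sign is imposed on $b$ or $b_0$.

*Remark 1.* Up to a rescaling of time, the system of [1] is a special case with $\Omega=(0,1)$, $\Gamma_0=\{0\}$ and $\Gamma_1=\{1\}$.

### A. Existence and regularity of solutions

For $z=(X,u,v)$, set
$$Tz=(AX+\mathcal Bu,\ v,\ \Delta u-bv-b_0u+K_0X),$$
and write $T^kz=(X^{(k)},u^{(k)},u^{(k+1)})$. Let $\mathcal H^m$ be the set of $z\in\mathbb R^n\times H^{m+1}\times H^m$ such that

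$$
\begin{aligned}
u^{(k)}&=KX^{(k)}&&\text{on }\Gamma_0,\quad 0\le k\le m,\\
\partial_\nu u^{(k)}+au^{(k+1)}&=KX^{(k)}&&\text{on }\Gamma_1,\quad 0\le k\le m-1 .
\end{aligned}\tag{2}
$$

The vector $w_k(x)$ collects $\partial^\beta u(x)$ for $|\beta|\le k$ and $\partial^\beta v(x)$ for $|\beta|\le k-1$. The norm of $\mathcal H^m$ is given by $\|z\|_m^2=|X|^2+\|w_{m+1}\|^2$.

**Proposition 1.** *The operator $T$ with domain $\mathcal H^1$ generates a $C_0$-semigroup on $\mathcal H^0$. Moreover $\mathcal D(T^m)=\mathcal H^m$, with equivalent norms.*

*Proof.* Put $\tilde u=u-KX$ and $\tilde v=v-KX^{(1)}$, and use the equivalent squared norm $|X|^2+\|\tilde u\|_{H^1}^2+\|\tilde v\|^2$. For $z\in\mathcal H^1$, we have $\tilde v=0$ on $\Gamma_0$ and $\partial_\nu\tilde u=-a\tilde v+O(\|z\|_0)$ on $\Gamma_1$. Also $|X^{(2)}|\le C(\|z\|_0+\|\tilde v\|_\Gamma)$. Green's formula gives
$$\langle Tz,z\rangle\le-\int_{\Gamma_1}a\tilde v^2+C\|z\|_0\big(\|z\|_0+\|\tilde v\|_\Gamma\big)\le C'\|z\|_0^2 .$$
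So $\lambda-T$ is injective for large $\lambda$. After eliminating $v$, the resolvent equation is a finite-rank perturbation of an invertible elliptic problem for $(X,u)\in\mathbb R^n\times H^2$. It has index zero, so $\lambda-T$ is onto and the Lumer–Phillips theorem applies. The last claim follows from elliptic regularity, applied successively to $u^{(m-1)},\dots,u^{(0)}$. ∎

### B. Decay rate

The growth bound is $\omega(T)=\lim_{t\to\infty}t^{-1}\log\|e^{tT}\|$. It is the same on every $\mathcal H^m$, because $(\lambda-T)^m$ is an isomorphism from $\mathcal H^m$ to $\mathcal H^0$ that commutes with the semigroup. Given $\alpha\ge0$, we want to certify that $\omega(T)<-\alpha$. The case $\alpha=0$ is exponential stability in the energy space.

## III. A Stability Analysis Based on Higher-Order Riemann Coordinates

### A. Riemann coordinates and currents

Fix $m\ge0$. Set $Y=(X^{(0)},\dots,X^{(m+1)})$ and $w=w_{m+1}=(w_m,\chi)$, where $\chi$ holds the derivatives of highest order. The monomials of degrees $m+1$ and $m$ form a basis of $\mathcal P_{m+1}$. We can therefore regard $\chi$ as the linear form on $\mathcal P_{m+1}$ given by

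$$\chi(\xi^\beta)=\partial^\beta u\quad(|\beta|=m+1),\qquad \chi(\xi^\beta)=-\partial^\beta v\quad(|\beta|=m).\tag{3}$$

For a plane wave moving in the direction $\xi\in\mathbb S$, $\chi$ is a multiple of the evaluation $\delta_\xi$. For $d=1$ and $m=0$, the numbers $-\chi(1\pm\xi)$ are the usual Riemann coordinates.

Let $\mathcal S_m$ be the space of tuples $(e,f_1,\dots,f_d)$ of quadratic forms in $w$ with the following property: when $\partial_te+\operatorname{div}f$ is expanded using $u_t=v$ and $v_t=\Delta u$, all derivatives not contained in $w$ cancel. This is a finite system of linear equations on the coefficients.

A *current* is a smooth map $J=(e,f):\bar\Omega\to\mathcal S_m$. Along smooth solutions of (1),

$$\partial_te+\operatorname{div}f=D_J(x;w,Y),\tag{4}$$

where $D_J$ is a quadratic form in $(w,Y)$ that depends linearly on $J(x)$ and $\nabla J(x)$.

Next, differentiate the boundary conditions by all products of $\partial_t$ and the tangential fields $\partial_j-\nu_j\partial_\nu$. Use at most $m+1$ factors for (1c) and at most $m$ for (1d). Eliminating $u_{tt}$ by (1b) gives linear relations

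$$G(x)(w,Y)=0,\qquad x\in\Gamma.\tag{5}$$

### B. Projections and Bessel inequality

Let $\Pi_N$ be the orthogonal projection of $L^2(\Omega)$ on polynomials of degree at most $N$. Fix numbers $\kappa_N\to0$ such that

$$\|\varphi\|^2\le\|\Pi_N\varphi\|^2+\kappa_N\|\nabla\varphi\|^2,\qquad\varphi\in H^1(\Omega).\tag{6}$$

For instance, suppose that functions on $\Omega$ can be extended to $[-R,R]^d$ with the norm of the gradient multiplied by at most $C_\Omega$. A Legendre expansion on the cube then gives $\kappa_N=dR^2C_\Omega^2/(N+1)^2$.

The augmented state $X_N$ consists of $X$ and the coordinates of $\Pi_Nw_m$ in an orthonormal basis.

Consider the bounded map $\iota z=(w,\ w_m|_\Gamma,\ Y)$ on $\mathcal H^m$. Its target $\mathcal L$ is a product of copies of $L^2(\Omega)$, $L^2(\Gamma)$ and $\mathbb R$, in which the three components are independent. By (1b), the vectors $X_N$ and $\dot X_N$ are continuous linear functions on $\mathcal L$.

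For $M\in\mathbb N$, let $\mathcal E_M\subset\mathcal L$ be defined by the following finitely many relations. Here $\varphi$ runs over the monomials of degree at most $M$, and boundary values are read from the second component.

- The integration by parts formulas
$$\int_\Omega(\varphi\,\partial_jw_m+w_m\,\partial_j\varphi)=\int_\Gamma\varphi\,\nu_jw_m,\qquad 1\le j\le d,\tag{7}$$
where $\partial_jw_m$ stands for the corresponding subvector of $w$.
- The relations (2), integrated against $\varphi$.
- The relations $X^{(k+1)}=AX^{(k)}+\mathcal Bu^{(k)}$ for $k\le m$.

**Lemma 1.** $\bigcap_M\mathcal E_M=\iota\mathcal H^m$.

*Proof.* Every $\iota z$ satisfies the relations. Conversely, polynomials are dense in $C^1(\bar\Omega)$. So (7) shows that $w$ is the vector of derivatives of some $(u,v)\in H^{m+1}\times H^m$, and that the second component is the trace of $w_m$. The third set of relations identifies $Y$ by induction on $k$. The second set then gives (2). ∎

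Take the finite-dimensional subspace of $\mathcal L$ spanned by the Riesz representatives of these relations and of the entries of $X_N$, $\dot X_N$ and $Y$. Let $\zeta$ be the coordinates, in an orthonormal basis, of the projection of $\iota z$ on this subspace. There are matrices $F,Z,H,E$, computed from integrals of known functions, such that

$$X_N=F\zeta,\quad\dot X_N=Z\zeta,\quad Y=H\zeta,\quad E\zeta=0,\quad|\zeta|\le\|\iota z\|_{\mathcal L}.\tag{8}$$

The rows of $E$ are the relations defining $\mathcal E_M$. The last inequality is Bessel's.

### C. Lyapunov functional and stability analysis

The functional is

$$V(z)=X_N^\top P_NX_N+\int_\Omega e(x;w(x))\,dx.\tag{9}$$

**Theorem 1.** *Let $\alpha\ge0$ and $m,N,M\in\mathbb N$. Assume there exist a current $J=(e,f)$ that is polynomial in $x$ of degree at most $M$, a matrix $P_N\succ0$ and scalars $\gamma,\mu>0$ such that*

$$
\begin{aligned}
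&e\succ0&&\text{on }\bar\Omega,&&\text{(10a)}\\
&D_J+2\alpha e+(1+d\kappa_N\gamma)|w|^2-\gamma(|w_m|^2+|Y|^2)\prec0&&\text{on }\bar\Omega,&&\text{(10b)}\\
&f\cdot\nu-|w_m|^2+\gamma\big(|Y|^2+|G(w,Y)|^2\big)\succ0&&\text{on }\Gamma,&&\text{(10c)}\\
&\Psi\prec0,&&&&\text{(10d)}
\end{aligned}
$$

*where $\bar\gamma=1+\gamma(|\Omega|+|\Gamma|)$ and*
$$\Psi=\mathrm{He}\big(F^\top P_N(Z+\alpha F)\big)+\gamma F^\top F+\bar\gamma H^\top H-I-\mu E^\top E.$$
*Then $\omega(T)<-\alpha$.*

Here (10a) concerns a form in $w$, while (10b) and (10c) concern forms in $(w,Y)$.

*Remark 2.* The parameter $x$ can be removed without loss. Each of (10a)–(10c) reads $A_0(x)+\sum y_iA_i(x)\succ0$, with finitely many unknowns $y_i$. Let $\ell_i$ be a Lipschitz constant of $A_i$. It suffices to impose $-t_i\le y_i\le t_i$ and
$$A_0(x)+\sum y_iA_i(x)\succ\varepsilon\Big(\ell_0+\sum\ell_it_i\Big)I$$
on a finite $\varepsilon$-net. Conversely, every solution of (10) satisfies these conditions for small $\varepsilon$. Both theorems on (10) are therefore statements about finite semidefinite programs.

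### D. Proof of Theorem 1

By (10a) and $P_N\succ0$, $V$ is equivalent to $\|z\|_m^2$. Take initial data in $\bigcap_k\mathcal H^k$, which is dense in $\mathcal H^m$. The solution is then smooth. With $\mathcal V=\int_\Omega e$, identity (4) gives $\dot{\mathcal V}=\int_\Omega D_J-\int_\Gamma f\cdot\nu$.

Since $|\nabla w_m|^2\le d|w|^2$, inequality (6) gives $\|w_m\|^2\le|X_N|^2+d\kappa_N\|w\|^2$. Integrating (10b) and (10c) and using (5), we get
$$\dot{\mathcal V}+2\alpha\mathcal V\le-\|\iota z\|_{\mathcal L}^2+\gamma|X_N|^2+\bar\gamma|Y|^2 .$$
By (8) and (10d), there is $\varepsilon>0$ such that

$$\dot V+2\alpha V\le\zeta^\top\Psi\zeta-\big(\|\iota z\|^2_{\mathcal L}-|\zeta|^2\big)\le-\varepsilon\|z\|_m^2 .\tag{11}$$

So the growth bound is less than $-\alpha$ on $\mathcal H^m$, hence on $\mathcal H^0$. ∎

## IV. Converse Stability Analysis

### A. Preliminaries

For $x\in\bar\Omega$ and $\xi\in\mathbb R^d$, write $s=\xi\cdot\nu(x)$ and $\eta=\xi-s\nu(x)$.

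A *ray* is a Lipschitz curve $x(t)$ in $\bar\Omega$, defined on an open interval, with $|\dot x|=1$ almost everywhere and $\ddot x=-\nu(x)\lambda$. Here $\lambda\ge0$ is a measure carried by the times at which $x(t)\in\Gamma$. Atoms of $\lambda$ are specular reflections, and the rest of $\lambda$ describes gliding along $\Gamma$. A time is *regular* if it is not an atom.

Differentiating $s$ and $\eta$ along a ray, with $\xi=\dot x$, gives

$$\lambda([t_1,t_2])\le2+C(t_2-t_1),\qquad|\dot\eta|\le C,\tag{12}$$

where $C$ depends only on $\Omega$. By the theorems of Arzelà–Ascoli and Helly, every sequence of rays on a fixed interval has a subsequence that converges to a ray. The convergence is locally uniform for $x$ and $\eta$, and weak for $\lambda$.

Fix $L>0$. For $x\in\Gamma$ and $|\eta|\le1$, set $\sigma=(1-|\eta|^2)^{1/2}$ and
$$\rho(x,\eta)=0\ \text{ on }\Gamma_0,\qquad\rho(x,\eta)=\max\Big\{-L,\ \frac1\sigma\log\Big|\frac{a-\sigma}{a+\sigma}\Big|\Big\}\ \text{ on }\Gamma_1 .$$
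At $\sigma=0$, the second entry is read as $-2/a$. The function $\rho$ is continuous and nonpositive. For a ray, define

$$\Theta(t_1,t_2)=\int_{t_1}^{t_2}(2\alpha-b(x))\,dt+\int_{[t_1,t_2]}\rho(x,\eta)\,d\lambda .\tag{13}$$

**Condition $(R_\alpha)$.** There exist $\tau,L>0$ such that $\Theta(t,t+\tau)\le-1$ for every ray, whenever $t$ and $t+\tau$ are regular times.

**Lemma 2.** *If $\Gamma$ is analytic and $\omega(T)<-\alpha$, then $(R_\alpha)$ holds.*

**Lemma 3.** *If $(R_\alpha)$ holds, there is a polynomial $q(x,\xi)$, positive for $x\in\bar\Omega$ and $|\xi|\le1$, such that*

$$
\begin{aligned}
(\xi\cdot\nabla_x+2\alpha-b)\,q&<0&&\text{for }x\in\bar\Omega,\ |\xi|=1,&&\text{(14a)}\\
\nu\cdot\nabla_\xi q&>\rho\,q&&\text{for }x\in\Gamma,\ |\xi|\le1.&&\text{(14b)}
\end{aligned}
$$

We also need a supply of currents. The *principal part* $\Phi^\sharp$ of a quadratic form $\Phi$ in $(w,Y)$ is its restriction to $w_m=0$, $Y=0$. It is a form in $\chi$. Its *symbol* is the function $\xi\mapsto\Phi^\sharp(\delta_\xi)$ on $\mathbb S$. For instance, $\chi(P)\chi(Q)$ has symbol $PQ$.

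For $P\in\mathcal P_m$, define $y_P$ as in (3), with $m$ in place of $m+1$. It is a linear function of $w_m$. If $u_{tt}=\Delta u$, then $y=y_P$ solves the same equation, and

$$y_t=-\chi(P),\qquad\partial_jy=\chi(\xi_jP).\tag{15}$$

Energy and momentum give a pair $J_{P,\delta}=(e,f)$, for $\delta\in\mathbb R$:

$$
\begin{aligned}
e&=y_t^2+|\nabla y|^2-2\delta\,y_t\,\nu\cdot\nabla y,\\
f&=2(\delta\,\nu\cdot\nabla y-y_t)\nabla y+\delta\,(y_t^2-|\nabla y|^2)\,\nu .
\end{aligned}\tag{16}
$$

We read (16) as forms in $\chi$ through (15). When $P,\delta,\nu$ are frozen, $\partial_te+\operatorname{div}f=0$ for free waves. Hence $J_{P,\delta}$ is a current whenever $P$ and $\delta$ depend smoothly on $x$.

**Lemma 4.** *Let $m\ge1$.*

*(i) For $J=J_{Q,0}$, the symbol of $D_J+2\alpha e$ is $2(\xi\cdot\nabla_x+2\alpha-b)Q^2$.*

*(ii) Let $\Phi$ be a quadratic form in $\chi$, smooth in $x$, with zero symbol. Then $\Phi=D_J^\sharp$ for a current $J$ with $e^\sharp=0$ and $f^\sharp=0$.*

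Lemmas 2–4 are proved in the appendix.

### B. Main result

**Theorem 2.** *Assume that $\Gamma$ is analytic, and let $\alpha\ge0$. Then $\omega(T)<-\alpha$ if and only if the LMIs of Theorem 1 are feasible for some $(m,N,M)$.*

*In particular, system (1) is exponentially stable if and only if the LMIs with $\alpha=0$ are feasible at some order. Its decay rate is then the supremum of the certified values of $\alpha$.*

*Remark 3.* Analyticity is used only in Lemma 2, to ensure that rays are determined by their initial data. For any $C^\infty$ boundary, the proof shows that $\omega(T)<-\alpha$ and $(R_\alpha)$ together imply feasibility.

### C. Proof of Theorem 2

Sufficiency is Theorem 1. Assume $\omega(T)<-\alpha$, and let $q$ be given by Lemmas 2 and 3. Steps 1–4 use only the existence of $q$.

*1) Squares that dissipate at the boundary.* Let $x\in\Gamma$. Call a polynomial *tangential* if it is a polynomial in $\eta$. On $\mathbb S$ we have $s^2=r$, where $r=1-|\eta|^2$. So every element of $\mathcal P_{m+1}$ has the form $P_1+sP_2$, with $P_1,P_2$ tangential of degrees at most $m+1$ and $m$.

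If $w_m=0$, $Y=0$ and (5) holds, then $\chi$ lies in the space $\mathcal N_x$ defined by

$$
\begin{aligned}
\chi(P)&=0&&\text{for tangential }P,\ \deg P\le m+1,&&\text{if }x\in\Gamma_0,\\
\chi(sP)&=a\chi(P)&&\text{for tangential }P,\ \deg P\le m,&&\text{if }x\in\Gamma_1 .
\end{aligned}\tag{17}
$$

The flux $f\cdot\nu$ of $J_{Q,0}$ is $2\chi(Q)\chi(sQ)$. Let $\chi\in\mathcal N_x$ and $\theta\ge0$, and let $P$ be tangential of degree at most $m-2$.

On $\Gamma_0$, the polynomial $Q=(1+\theta s)P$ has flux $2\theta\chi(sP)^2$.

On $\Gamma_1$, put $p_0=\chi(P)$ and $p_1=a^2\chi(P)-\chi(rP)$. Applying (17) to $P$ and $rP$ gives:

| $Q$ | $\chi(Q)$ | $\chi(sQ)$ |
|---|---|---|
| $(a-s)(1+\theta s)P$ | $\theta p_1$ | $p_1$ |
| $(a+s)P$ | $2ap_0$ | $2a^2p_0-p_1$ |
| $(a^2-s^2)P/(2a)$ | $p_1/(2a)$ | $p_1/2$ |

The first row has flux $2\theta p_1^2$. The fluxes of the other two add up to $(4a^2p_0-p_1)^2/(2a)$.

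Call the following functions *blocks*:
$$
\begin{aligned}
&g=(1+\theta s)^2&&\text{for }\Gamma_0,\\
&g=(a-s)^2(1+\theta s)^2\quad\text{or}\quad g=(a+s)^2+\frac{(a^2-s^2)^2}{4a^2}&&\text{for }\Gamma_1 .
\end{aligned}
$$
We have shown that $P^2g$ is a sum of squares whose total flux is nonnegative on $\mathcal N_x$, on the corresponding part of $\Gamma$.

*2) Decomposition of $q$.* Near $\Gamma$, expand $q(x,\eta+s\nu)$ in powers of $s$ and replace $s^2$ by $1-|\eta|^2$. This gives
$$q=q_e(x,\eta)+s\,q_o(x,\eta)\quad\text{on }\mathbb S,$$
with $q_e,q_o$ smooth. Define $g_e,g_o$ in the same way.

Fix $x\in\Gamma$ and $\eta\perp\nu$ with $|\eta|\le1$. Then $q_e\pm\sigma q_o=q(x,\eta\pm\sigma\nu)>0$. We claim that

$$t_-<\frac{q_o}{q_e}<\frac1\sigma,\qquad t_-=\begin{cases}0&\text{on }\Gamma_0,\\-2a/(a^2+\sigma^2)&\text{on }\Gamma_1,\end{cases}\tag{18}$$

with $1/0=+\infty$. The upper bound follows from positivity. For $\sigma=0$, the lower bound follows directly from (14b). For $\sigma>0$, divide (14b) by $q$ and integrate from $\eta-\sigma\nu$ to $\eta+\sigma\nu$. On $\Gamma_0$ this gives $q_o>0$. On $\Gamma_1$ it gives
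$$(a+\sigma)^2(q_e+\sigma q_o)>(a-\sigma)^2(q_e-\sigma q_o),$$
which is the lower bound.

The block $g_1$ with $\theta=0$ has ratio $g_o/g_e=t_-$. There is also a block $g_2$ whose ratio exceeds $q_o/q_e$:

- If $\sigma=0$, the ratio is $2\theta$ on $\Gamma_0$ and $2\theta-2/a$ on $\Gamma_1$. Take $\theta$ large.
- If $\sigma>0$, take $\theta=1/\sigma$, unless $x\in\Gamma_1$ and $\sigma=a$, in which case take the last block. Then $g_2$ vanishes at $s=-\sigma$ but not at $s=\sigma$, so its ratio is $1/\sigma$.

Both blocks have $g_e>0$. Hence $(q_e,q_o)$ is a combination with positive coefficients of the two independent vectors $(g_{ie},g_{io})$. By Cramer's rule, this persists near $(x,\eta)$ in $\mathbb R^{2d}$, with smooth positive coefficients.

Cover the compact set of such points $(x,\eta)$ by finitely many of these neighborhoods, and use a partition of unity made of squares. On $\bar\Omega\times\mathbb S$, we obtain
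$$q=(\varphi_\Omega\sqrt q)^2+\sum_{i=0,1}\varphi_i(x)^2\sum_k\psi_{ik}(x,\eta)^2g_{ik}.$$
The $\psi_{ik}$ are smooth, and the $g_{ik}$ are blocks for $\Gamma_i$. The smooth cutoffs satisfy $\varphi_\Omega^2+\varphi_0^2+\varphi_1^2=1$. The function $\varphi_\Omega$ vanishes near $\Gamma$, and $\varphi_i$ is supported in a thin collar of $\Gamma_i$.

Approximate $\sqrt q$ in $C^1$ by a polynomial in $(x,\xi)$, and each $\psi_{ik}$ by a polynomial in $(x,\eta)$. This gives a finite sum $\tilde q=\sum Q_k^2$ that still satisfies (14a). The $Q_k$ are smooth in $x$ and polynomial in $\xi$. By Step 1, for every large $m$, the current $J^0=\sum J_{Q_k,0}$ has nonnegative flux on $\mathcal N_x$ for all $x\in\Gamma$.

*3) Existence of $m$.* By Lemma 4(i), the symbol of $D_{J^0}+2\alpha e^0$ is $-S$, where $S(x,\xi)$ does not depend on $m$. It is smooth in $x$, polynomial in $\xi$, and satisfies $S\ge3\varepsilon$ on $\bar\Omega\times\mathbb S$ for some $\varepsilon>0$.

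By Schmüdgen's theorem [15], a polynomial that is positive on $\mathbb S$ agrees there with a sum of squares of polynomials. Also, $1=2^{-k}(1+|\xi|^2)^k$ on $\mathbb S$, which is a positive combination of the squares of all monomials of degree at most $k$. So $1$ is the symbol of a positive definite form on the dual of $\mathcal P_k$.

Given $x_0$, apply the first fact to $S(x_0,\cdot)-2\varepsilon$. For large $k$, it follows that $S(x_0,\cdot)-\varepsilon$ is the symbol of a positive definite form on the dual of $\mathcal P_k$. A linear right inverse of the symbol map extends this representation smoothly to $x$ near $x_0$.

Now use a finite partition of unity, and fix $m\ge1$ larger than all the degrees involved. Then $S-\varepsilon$ is the symbol of a smooth positive semidefinite form in $\chi$. Hence $S$ is the symbol of a smooth positive definite one. By Lemma 4(ii), we can add to $J^0$ a current with zero principal part so that the sum $J$ satisfies

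$$e^\sharp\succeq0,\qquad(D_J+2\alpha e)^\sharp\prec0,\qquad(f\cdot\nu)^\sharp\succeq0\ \text{ on }\mathcal N_x.\tag{19}$$

*4) Existence of $J$ and $\gamma$.* We first make all of (19) strict. Let $J^1=\sum_{|\beta|\le m}J_{\eta^\beta,\delta}$. Here $\delta(x)$ is smooth with $|\delta|\le1$, positive on $\Gamma_0$, and negative and small on $\Gamma_1$. The density of $J^1$ is nonnegative. On $\mathcal N_x$, the flux of the term $P=\eta^\beta$ is
$$\delta\,\chi(sP)^2\ \text{ on }\Gamma_0,\qquad\big(2a+\delta(1+a^2)\big)\chi(P)^2-\delta\sum_j\chi(\eta_jP)^2\ \text{ on }\Gamma_1 .$$
By (17) and the decomposition $P_1+sP_2$, the total flux is positive definite on $\mathcal N_x$.

Let $J^2$ be the sum of the $J_{P,0}$ over a basis of $\mathcal P_m$. Its density is positive definite in $\chi$. Add to $J$ a small multiple of $J^1$, then a much smaller multiple of $J^2$. By compactness, all three inequalities (19) become strict.

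Next add the current $C|w_m|^2(1,\nu)$, which changes none of the principal parts in (19). By Finsler's lemma, (10a) and (10c) hold for large $C$ and $\gamma$. Multiply $J$ and $\gamma$ by a large constant, so that $(D_J+2\alpha e)^\sharp\preceq-3|\chi|^2$. This preserves (10a) and (10c). After increasing $\gamma$, Finsler's lemma gives

$$D_J+2\alpha e+2|w|^2-\gamma(|w_m|^2+|Y|^2)\prec0\quad\text{on }\bar\Omega.\tag{20}$$

These strict inequalities persist when $J$ is replaced by a $C^1$-close polynomial map into $\mathcal S_m$. For $N$ so large that $d\kappa_N\gamma\le1$, (20) implies (10b).

*5) Existence of $N$ and $P_N$.* There are $N_0$ and $C$ such that
$$\gamma\|z\|_{m-1}^2+\bar\gamma|Y|^2\le\tfrac14\|z\|_m^2+C|X_{N_0}|^2\quad\text{on }\mathcal H^m .$$
Otherwise there would be unit vectors $z_k$ with $|X_k(z_k)|\to0$ and left side at least $1/4$. They would tend weakly to zero, which is impossible because the left side is a compact form.

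Since $\omega(T)<-\alpha$, the form
$$W(z,z)=C\int_0^\infty e^{2\alpha t}\,|X_{N_0}(e^{tT}z)|^2dt$$
is bounded on $\mathcal H^{m-1}$. By dominated convergence it tends to zero along weakly null sequences, so it is compact. For $z\in\mathcal H^m$, it satisfies $2W(z,Tz+\alpha z)=-C|X_{N_0}|^2$.

The map $z\mapsto(X,w_m)$ embeds $\mathcal H^{m-1}$ isometrically in $\mathbb R^n\times L^2$. Extend $W$ by zero on the orthogonal complement. By compactness, its compressions by $\operatorname{diag}(I,\Pi_N)$ converge to it in norm. After adding small multiples of the identity, these are forms $X_N^\top P_NX_N$ with $P_N\succ0$. Since $T:\mathcal H^m\to\mathcal H^{m-1}$ is bounded, we can fix $N$ with $d\kappa_N\gamma\le1$ and

$$\Phi:=2X_N^\top P_N(\dot X_N+\alpha X_N)+\gamma|X_N|^2+\bar\gamma|Y|^2\le\tfrac12\|\iota z\|_{\mathcal L}^2\quad\text{on }\mathcal H^m.\tag{21}$$

*6) Existence of $M$ and $\mu$.* Regard $\Phi$ as a continuous form of finite rank on $\mathcal L$. Suppose that every $\mathcal E_M$ contains a unit vector with $\Phi\ge1$. A weak limit point of these vectors has norm at most one and satisfies $\Phi\ge1$. By Lemma 1 it lies in $\iota\mathcal H^m$, which contradicts (21).

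So there is $M\ge\deg J$ such that $\Phi<\|\cdot\|^2_{\mathcal L}$ on $\mathcal E_M\setminus\{0\}$. This means that $\Psi$ is negative definite on $\ker E$. Finsler's lemma gives (10d) for large $\mu$. ∎

## V. Examples

Both examples concern the damped wave equation

$$u_{tt}=\Delta u-bu_t\ \text{ in }\Omega,\qquad u=0\ \text{ on }\Gamma,\tag{22}$$

with $b\ge0$ and $\Gamma$ of class $C^\infty$. The *geometric control condition* (GCC) says that, for some $\tau$, every ray on $(0,\tau)$ meets $\{b>0\}$. We write $\|z\|_E^2=\|\nabla u\|^2+\|v\|^2$. Quadratic forms are extended to complex states as Hermitian forms.

### A. Problem (22) under the geometric control condition

Here the projections can be removed from the functional.

**Theorem 3.** *Under GCC, there exist $k\in\mathbb N$, $\varepsilon>0$ and a smooth matrix function $S$ on $\bar\Omega$ such that*
$$V=\int_\Omega w_{k+1}^\top S(x)\,w_{k+1}\,dx$$
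*is equivalent to $\|z\|_k^2$ on $\mathcal H^k$ and satisfies $\dot V\le-\varepsilon V$. In particular, (22) is exponentially stable.*

*Proof.* By compactness of the set of rays, $\int_0^\tau b(x(t))\,dt$ has a positive lower bound. So $(R_0)$ holds with a multiple of $\tau$. Lemma 3 and Steps 1–4 give a current satisfying (10c) and (20) with $\alpha=0$. After interpolation and scaling, $V_0=\int_\Omega e$ satisfies
$$\dot V_0\le-\|T^mz\|_E^2+C_0\|z\|_E^2 .$$

The operator $T$ is invertible and has compact resolvent. An eigenfunction with a nonzero imaginary eigenvalue vanishes on $\{b>0\}$. It then solves a Helmholtz equation, so it is analytic and vanishes identically. Hence there is $C_1$ such that
$$\|z\|_E^2\le C_1\|(T-i\omega)z\|_E^2\quad\text{for all real }\omega\text{ with }\omega^{2m}\le C_0 .$$
Choose finitely many $\omega_j$, $j\ge1$, in this interval so that, at each real $\omega$, one of the following is positive:
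$$g_0=\omega^{2m}-C_0,\qquad g_j=1-C_1(\omega-\omega_j)^2 .$$

The functions $\hat g_j=g_j/(1+\omega^2)^{\deg g_j/2}$ are continuous on the circle $\mathbb R\cup\{\infty\}$, and $\sum(\hat g_j)_+^2\,\hat g_j>0$ there. Approximate each $(\hat g_j)_+$ uniformly by $p_j/(1+\omega^2)^l$ with $\deg p_j\le2l$, clear denominators and rescale. Every nonnegative polynomial has the form $|\psi(i\omega)|^2$. With $k=2l+m$, we thus obtain polynomials $\psi_j,\psi$ such that

$$\sum_{j\ge0}|\psi_j(i\omega)|^2g_j(\omega)=(1+\omega^2)^k+|\psi(i\omega)|^2,\tag{23}$$

where all terms have degree at most $2k$. Put $z_j=\psi_j(T)z$ and
$$
\begin{aligned}
\Phi(z)={}&\|T^mz_0\|_E^2-C_0\|z_0\|_E^2+\sum_{j\ge1}\big(\|z_j\|_E^2-C_1\|(T-i\omega_j)z_j\|_E^2\big)\\
&-\|(1-T)^kz\|_E^2-\|\psi(T)z\|_E^2 .
\end{aligned}
$$

As in the calculus of [16], write $\Phi=\sum_{p,q\le k}c_{pq}\langle T^pz,T^qz\rangle_E$. By (23), the polynomial $\sum c_{pq}\lambda_1^p\lambda_2^q$ vanishes when $\lambda_1+\lambda_2=0$. It therefore equals $(\lambda_1+\lambda_2)\sum_{p,q<k}c'_{pq}\lambda_1^p\lambda_2^q$. Hence $\Phi=\dot V_1$, where $V_1=\operatorname{Re}\sum c'_{pq}\langle T^pz,T^qz\rangle_E$. Set
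$$V=V_0(z_0)+V_1(z)+C_2\|(1-T)^kz\|_E^2 .$$
The last term is nonincreasing, and the sum over $j\ge1$ in $\Phi$ is nonpositive. Therefore $\dot V\le-\|(1-T)^kz\|_E^2$. For large $C_2$, $V$ is equivalent to $\|z\|_k^2$. Since $T$ is a differential operator, $V$ has the stated form. ∎

*Remark 4.* On bounded domains, this gives a functional of the kind asked for in [11], although its coefficients come from solving inequalities rather than from a closed formula. Rough dampings are covered in the energy space. If $b'\in L^\infty$ and $b'\ge b$, then $\|(b'-b)v\|^2\le\|b'\|_\infty\int b'v^2$. So $V(T^{-k}z)+C\|z\|_E^2$ is a strict Lyapunov functional for the damping $b'$ when $C$ is large.

### B. Problem (22) on a disc

The next result extends to all orders the limitation of first-order multipliers found in [10]. It also shows that no number of projections can compensate for too few derivatives.

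**Theorem 4.** *For every $m$, there is a smooth $b\ge0$ on the unit disc for which (22) is exponentially stable, but no functional*
$$V=\int_\Omega w_{m+1}^\top S(x)\,w_{m+1}\,dx+W(z),$$
*with $S$ continuous and $W$ a compact form on $\mathcal H^m$, satisfies $\dot V\le-\varepsilon\|z\|_m^2$ with $\varepsilon>0$. In particular, (10) is infeasible for this $m$ and all $N,M$.*

*Proof.* Take $2m+3$ equally spaced directions $\xi_j$, and let $b$ vanish exactly on the corresponding closed radii. No two of these radii are opposite, so a ray that follows one of them enters $\{b>0\}$ after crossing the centre. Thus GCC holds, and Theorem 3 gives stability.

Suppose that $V$ exists. Let $p\in\mathcal P_{2m+2}$ be the symbol of $S(0)$. Consider the ray that leaves the centre in the direction $\xi_j$ and returns at $t=2$ in the direction $-\xi_j$. Let $z_h$ be the Gaussian beam of Appendix A along this ray. Since $b=0$ on the ray, its energy tends to one.

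The exact solutions $\hat z_h(t)=e^{tT}T^{-m}z_h(0)$ equal $T^{-m}z_h(t)+o(1)$ in $\mathcal H^m$. So $\int_0^2\|\hat z_h\|_m^2\,dt$ stays away from zero.

At $t=0$ and $t=2$, the beam is supported inside $\Omega$, and $(ihT)^mz_h=z_h+o(1)$ in $\mathcal H^0$. Hence $\hat z_h=(ih)^mz_h+o(1)$ in $\mathcal H^m$ at these times. These states tend weakly to zero. Their highest derivatives are $\chi=c_h(x)\,\delta_{\pm\xi_j}+o(1)$ in $L^2$, where $|c_h|^2dx$ tends to a mass $1/2$ at the centre. Therefore
$$V(\hat z_h(0))\to\tfrac12p(\xi_j),\qquad V(\hat z_h(2))\to\tfrac12p(-\xi_j).$$

It follows that $p(\xi_j)>p(-\xi_j)$ for every $j$. But $p(\xi)-p(-\xi)$ contains only odd harmonics of order at most $2m+1$. Its sum over the $2m+3$ directions is therefore zero, a contradiction. The last claim follows from (11). ∎

## VI. Conclusion

On domains with analytic boundary, LMIs characterize the exponential stability and the decay rate of system (1) in every dimension. Energies of derivatives handle the high frequencies, and projections handle the low frequencies and the ODE. The proof gives no estimate of the required orders, and Theorem 4 shows that any such estimate must depend on the damping. Variable wave speeds, undamped Neumann boundaries and junctions between $\Gamma_0$ and $\Gamma_1$ are not covered.

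## Appendix

### A. Proof of Lemma 2

Call a ray *broken* if it meets $\Gamma$ only at isolated transversal reflections. We use three known results.

1. Almost every initial condition in $\Omega\times\mathbb S$ generates a broken ray defined for all times [17, Ch. 6].
2. If $\Gamma$ is analytic, two rays with the same position and velocity at a regular time coincide afterwards. This is uniqueness for the elastic bounce problem [18], [19].
3. Along a broken ray on $[0,\tau]$ with endpoints in $\Omega$, there are Gaussian beams $u_h$, $h\to0$ [20]. They are sums of terms $h^{1-d/4}c_he^{i\phi/h}$, one supported near each segment. The phase satisfies $\operatorname{Im}\phi\ge c|x-x(t)|^2$, and on the segment it is real with $\phi_t=-1$ and $\nabla\phi=\dot x$. For any prescribed $k$, the beams solve (1b)–(1d) with $X=0$ up to errors $O(h^k)$ in $C^k$.

*Broken rays.* A negligible correction near the reflections makes the boundary conditions exact. Normalize the initial energy of $u_h$ to one. Between reflections, the energy identity shows that the limiting energy has logarithmic derivative $-b(x(t))$. It is conserved at a reflection on $\Gamma_0$.

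On $\Gamma_1$, the leading order of (1d) is $(\sigma-a)c_{\rm in}=(\sigma+a)c_{\rm ref}$. Comparing with the Dirichlet reflection, the energy is multiplied by $R^2$, where $R=(\sigma-a)/(\sigma+a)$. So the energy at time $\tau$ tends to $e^{-\int b}\prod R_j^2$, the product being over reflections on $\Gamma_1$.

The coupling does not affect this. By transversality, $u_h$ and $\partial_tu_h$ are $O(h^{d/4})$ in $L^1((0,\tau)\times\Gamma)$, as they are in $L^1((0,\tau)\times\Omega)$. Thus $\mathcal Bu_h\to0$ in $W^{1,1}(0,\tau)$. Let $\tilde K$ be smooth, equal to $K$ near $\Gamma_0$ and to zero near $\Gamma_1$. Then
$$z_h=(0,\ u_h,\ \partial_tu_h+\tilde K\mathcal Bu_h)$$
belongs to $\mathcal H^1$, and $\dot z_h-Tz_h\to0$ in $L^1(0,\tau;\mathcal H^0)$. Duhamel's formula gives $e^{tT}z_h(0)=z_h(t)+o(1)$. Hence

$$e^{-\int_0^\tau b}\prod R_j^2\le\|e^{\tau T}\|^2.\tag{24}$$

Choose $\tau$ with $e^{2\alpha\tau}\|e^{\tau T}\|^2\le e^{-1}$. A reflection is an atom of $\lambda$ of mass $2\sigma$. On $\Gamma_1$ it contributes $\log R^2$ to $\Theta$, unless the truncation at $-L$ is active. If the truncation is never active, (24) gives $\Theta(0,\tau)\le-1$.

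Let $a_0=\min a$ and take $L\ge2\log3/a_0$. The truncation can then be active only if $\sigma\ge a_0/2$. In that case $\Theta(0,\tau)\le(2\alpha+\|b\|_\infty)\tau-a_0L$, which is at most $-1$ for large $L$.

*General rays.* Let $0$ and $\tau$ be regular times of a ray $x$. By result 1, there are broken rays $x_k$ on $\mathbb R$, lying in $\Omega$ at times $0$ and $\tau$, whose data at time $0$ tend to those of $x$. A subsequence converges to a ray $\tilde x$.

If $x(0)\in\Omega$, then $\tilde x$ and $x$ clearly have the same velocity at $0$. If $x(0)\in\Gamma$, regularity forces $|\eta(0)|=1$. By uniform convergence of $\eta$, both one-sided velocities of $\tilde x$ at $0$ then equal $\eta(0)=\dot x(0)$. In both cases, result 2 gives $\tilde x=x$ after time $0$.

Finally, $\rho$ is continuous, $(x_k,\eta_k)$ converges uniformly, and $\lambda_k$ converges weakly to a measure with no atom at $0$ or $\tau$. So the inequality $\Theta(0,\tau)\le-1$ passes to the limit. ∎

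### B. Proof of Lemma 3

Let $Z_1=\bar\Omega\times\mathbb S$ and $Z_2=\Gamma\times\{|\xi|\le1\}$. It suffices to find $\varphi\in C_c^\infty(\mathbb R^{2d})$ such that
$$\xi\cdot\nabla_x\varphi+2\alpha-b<0\ \text{ on }Z_1,\qquad-\nu\cdot\nabla_\xi\varphi+\rho<0\ \text{ on }Z_2 .$$
Any polynomial close enough to $e^\varphi$ in $C^1$ can then serve as $q$.

Suppose that no such $\varphi$ exists. The Hahn–Banach theorem in $C(Z_1)\times C(Z_2)$ gives measures $\mu_i\ge0$ on $Z_i$, of total mass one, such that for all $\varphi$,

$$\int\xi\cdot\nabla_x\varphi\,d\mu_1=\int\nu\cdot\nabla_\xi\varphi\,d\mu_2,\qquad\int(2\alpha-b)\,d\mu_1+\int\rho\,d\mu_2\ge0.\tag{25}$$

Let $\bar\mu=\mu_1+\mu_2$ and $\vartheta=d\mu_1/d\bar\mu\in[0,1]$, chosen equal to $0$ on $Z_2\setminus Z_1$ and to $1$ on $Z_1\setminus Z_2$. The first relation says that $\operatorname{div}(U\bar\mu)=0$ for the bounded Borel field $U=(\vartheta\xi,\,-(1-\vartheta)\nu)$.

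By the superposition principle [21, Thm. 8.2.1], for every $\Lambda>0$ there is a probability measure on the integral curves of $U$ over $[0,\Lambda]$ whose marginal at each instant is $\bar\mu$. By (25), one such curve $(x(r),\xi(r))$ stays in $Z_1\cup Z_2$ and satisfies

$$\int_0^\Lambda\big(\vartheta(2\alpha-b)+(1-\vartheta)\rho\big)\,dr\ge0.\tag{26}$$

Introduce the time $t(r)=\int_0^r\vartheta$, and put $t_1=t(\Lambda)$. Differentiating $\xi\cdot\nu$ gives $\Lambda-t_1\le2+Ct_1$, so $t_1\to\infty$ as $\Lambda\to\infty$.

The derivatives of $x$ and $\eta$ with respect to $r$ are $O(\vartheta)$, so both are Lipschitz functions of $t$. Also $|\xi|=1$ wherever $\vartheta>0$, and $x\in\Gamma$ wherever $\vartheta<1$. Hence $x(t)$ is a ray on $(0,t_1)$, with $\lambda$ the image of $(1-\vartheta)\,dr$.

Choose $t_0\in(0,\tau)$ such that none of the times $t_0+k\tau$ is an atom. Apply $(R_\alpha)$ on the full intervals between these times, and use $\rho\le0$ on the two remaining pieces. The left side of (26) is then at most
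$$2-\frac{t_1}\tau+2\tau(2\alpha+\|b\|_\infty).$$
This is negative for large $\Lambda$, a contradiction. ∎

### C. Proof of Lemma 4

(i) The current $J_{Q,0}$ is
$$e=\chi(Q)^2+\sum_j\chi(\xi_jQ)^2,\qquad f_j=2\chi(Q)\chi(\xi_jQ).$$
The symbols are $2Q^2$ and $2\xi_jQ^2$. The frozen current is conserved for free waves, so $D_J^\sharp$ has only two contributions.

The derivatives of the coefficients of $f$ contribute $2\xi\cdot\nabla_x(Q^2)$ to the symbol. The damping adds $-b\chi^v$ to $\partial_t\chi$, where $\chi^v$ keeps the derivatives of $v$ and sets those of $u$ to zero. For $\chi=\delta_\xi$, we have $\chi^v=\frac12(\delta_\xi+(-1)^m\delta_{-\xi})$. Writing $Q^-=(-1)^mQ(-\xi)$, the contribution of the damping is
$$-bQ(Q+Q^-)-b|\xi|^2Q(Q-Q^-)=-2bQ^2 .$$

(ii) Put $\xi_0=1$ and $\partial_0=-\partial_t$. For $P,Q\in\mathcal P_m$ and $0\le i,j\le d$, relation (15) gives, for free waves,

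$$\partial_i\big(y_P\,\chi(\xi_jQ)\big)-\partial_j\big(y_P\,\chi(\xi_iQ)\big)=\chi(\xi_iP)\chi(\xi_jQ)-\chi(\xi_jP)\chi(\xi_iQ).\tag{27}$$

The left side defines an element of $\mathcal S_m$ with zero principal part. Multiplying it by a smooth $c(x)$ gives a current for which $D_J^\sharp$ is $c$ times the right side. It remains to show that the right sides of (27) span the forms with zero symbol.

Let $\sum\chi(P_k)\chi(Q_k)$ have zero symbol. Regard $P_k,Q_k$ as homogeneous polynomials of degree $m+1$ in $(\xi_0,\xi)$. Then $\sum P_kQ_k$ vanishes for $\xi_0=\pm|\xi|$, so it is divisible by $\xi_0^2-|\xi|^2$. We may subtract terms $\chi((\xi_0^2-|\xi|^2)P')\chi(Q')$, which are zero, and assume that $\sum P_kQ_k=0$ identically.

The form is then a combination of differences
$$\chi(\xi^{\beta_1})\chi(\xi^{\beta_2})-\chi(\xi^{\beta_3})\chi(\xi^{\beta_4}),\qquad\beta_1+\beta_2=\beta_3+\beta_4 .$$
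One passes from the first product to the second by repeatedly exchanging one variable between the two factors. Each exchange is a right side of (27). ∎
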